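\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Sp}{\operatorname{Sp}}
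\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}

\title{The size of the torsion in the cokernels of the Johnson homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torsion subgroup of the cokernel of the Johnson homomorphism $\tau_{2r}$, for a surface of genus $g$ with one boundary component, has order $2^{2^rg^{r+1}+O(g^r)}$, and that the trace introduced by Faes detects it up to the error term. In any degree $k$ and for any prime $p$, the $p$-primary torsion has length $O(g^{\lfloor (k+2)/p\rfloor})$. Finally, we give a lifting condition which characterizes the integral image of $\tau_k$ up to an index bounded independently of the genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma_{g,1}$ be a compact oriented surface of genus $g\geq 3$ with connected boundary. We write $\pi$ for its fundamental group, $(\Gamma_j\pi)_{j\geq1}$ for the lower central series of $\pi$, and $H_g$ for the first homology group, with its intersection form $\omega$. The $k$-th term $J_k$ of the Johnson filtration consists of the mapping classes acting trivially on $\pi/\Gamma_{k+1}\pi$. Their action on the next quotient is recorded by the Johnson homomorphism
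\[
\tau_k:J_k\longrightarrow D_k(H_g),
\]
whose target is the group of symplectic derivations of degree $k$ of the free Lie ring $\calL(H_g)$. Determining its image has been a basic problem since the work of Johnson \cite{Jo} and Morita \cite{Mo}.

Let $\fm_k(g)$ be the degree $k$ part of the Lie ring generated by $D_1(H_g)$, and put
\[
\fj_k(g):=\im(\tau_k),\qquad \fs_k(g):=D_k(H_g)\cap \Q\,\fm_k(g).
\]
Johnson proved that $\tau_1$ is onto, and Hain \cite{Ha} proved that the rational image of $\tau$ is generated in degree one. Hence
\[
\fm_k(g)\subset \fj_k(g)\subset \fs_k(g),
\]
with finite indices. After the work of Enomoto and Satoh \cite{ES}, Conant \cite{Co}, and Kupers and Randal-Williams \cite{KRW}, the rational cokernel has been computed in large genus by Naef and Willwacher \cite{NW}. What separates the rational problem from the integral one is the finite group
\[
\Tors_k(g):=\fs_k(g)/\fj_k(g),
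\]
which is the torsion subgroup of the cokernel of $\tau_k$.

This group is known only in the first three degrees. It is trivial for $k=1$, it is $(\Z/2)^{(g-1)(2g+1)}$ for $k=2$ by Yokomizo \cite{Yo}, and it is trivial for $k=3$ and $g\geq6$ by Faes and Riba \cite{FR}. Faes \cite{Fa} proved that it is non-trivial in every even degree, in large genus, by constructing a homomorphism $\overline{\Tr}_k$ on it with $2$-torsion values. This leaves open how large the group is, and how much of it escapes $\overline{\Tr}$. Our main result answers both questions to leading order. Throughout, the degree is fixed, $g$ tends to infinity, and implied constants depend on the degree.

\begin{thmA}
Let $r\geq 2$.
\begin{enumerate}
\item We have $\log_2|\Tors_{2r}(g)|=2^r g^{r+1}+O(g^r)$.
\item The kernel of $\overline{\Tr}_{2r}$ on $\Tors_{2r}(g)$ has order $2^{O(g^r)}$.
\item We have $\log_2\,[\fj_{2r}(g):\fm_{2r}(g)]=\dfrac{(2g)^{r+1}}{r+1}+O(g^r)$.
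\end{enumerate}
\end{thmA}

For $r=1$, the formula in (1) agrees with Yokomizo's. The proof gives explicit trees generating an elementary abelian $2$-subgroup of index $2^{O(g^r)}$ in $\Tors_{2r}(g)$. Statement (3) measures the failure of Hain's theorem over the integers.

A trace can only give lower bounds. The upper bound in Theorem A requires showing that many derivations \emph{are} Johnson images, and our method for this works in all degrees and at all primes.

\begin{thmB}
Let $k\geq2$ and let $p$ be a prime. The $p$-primary part of $\fs_k(g)/\fm_k(g)$, and hence that of $\Tors_k(g)$, has length $O\big(g^{\lfloor (k+2)/p\rfloor}\big)$. For $g$ large, it vanishes outside a finite set of primes depending only on $k$.
\end{thmB}

For comparison, the rank of $D_k(H_g)$ grows like $g^{k+2}$. By Theorem A, the exponent is sharp for $p=2$ and $k$ even.

The map $\overline{\Tr}$ is the first of an infinite sequence of obstructions proposed in \cite{Fa}, obtained by lifting a derivation to deeper and deeper nilpotent quotients of $\pi$. That paper asks whether such a procedure can characterize the image. We show that a variant with finitely many steps does so, up to a bounded error. Let $R_k(g)$ be the set of derivations $\tau_k(\varphi)$, where $\varphi$ is an automorphism of $\pi/\Gamma_{2k+1}\pi$ which is trivial on $\pi/\Gamma_{k+1}\pi$ and \emph{has a positive power induced by a mapping class}.

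\begin{thmC}
Let $k\geq2$. Then $R_k(g)$ is a group containing $\im(\tau_k)$ with an index bounded independently of $g$. For $g$ large, $\Sp(H_g)$ acts trivially on $R_k(g)/\im(\tau_k)$.
\end{thmC}

The condition on $\varphi$ is a rational one: it says that $\log\varphi$ lies in the Malcev Lie algebra of the image of the Torelli group. With $\Gamma_{k+2}\pi$ in place of $\Gamma_{2k+1}\pi$, the same definition gives all of $\fs_k(g)$. So all the torsion, at all primes, is detected by $k-1$ successive lifting problems, except possibly for a subgroup of bounded order. We do not know whether this subgroup is trivial.

The main tool for Theorems A and B is a filtration of the free Lie ring (Proposition \ref{layers}). It expresses the quotient $D/\fm$, near a leaf whose label occurs only once, in terms of the groups $\fm_j$ with $j<k$. It may be viewed as an integral counterpart of the decompositions by loop order in \cite{Co,NW}. The induction that it allows was suggested by the computation of the cohomology of internally connected graphs in \cite{SW}, although no graph complex is used here.

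Section \ref{sec2} fixes notation. Section \ref{sec3} constructs the filtration, and Section \ref{sec4} deduces that there is no torsion among trees with many distinct labels. Theorems B, A and C are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7} respectively.

\section{About symplectic derivations in large genus}\label{sec2}

\subsection{Trees and traces}

The elements of a symplectic basis $(a_i,b_i)$, with $\omega(a_i,b_i)=1$, are called \emph{letters}, and a pair $(a_i,b_i)$ is a \emph{handle}. Put $a_i^\vee:=b_i$ and $b_i^\vee:=-a_i$. A handle, or one of its letters, is \emph{fresh} for an element if neither letter of the handle occurs in that element.

We use the usual description of symplectic derivations by trees (see \cite{Le} or \cite[\S2.1]{FM}). For $u,v\in\calL$, let $\langle u,v\rangle\in D$ be the derivation given by the tree obtained by joining the roots of $u$ and $v$. This pairing is symmetric, and $\langle [u,v],w\rangle=\langle u,[v,w]\rangle$. For each leaf $t$ of a tree $T$ we can thus write $T=\langle t,T_t\rangle$, and $T$ acts by $h\mapsto\sum_t\omega(t,h)T_t$. Trees span $D_1$, and they span every $D_k$ rationally. For $d\in D$ we have
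\begin{equation}\label{bracket}
[d,\langle u,v\rangle]=\langle d(u),v\rangle+\langle u,d(v)\rangle.
\end{equation}

As a subgroup of $H_g\otimes\calL_{k+1}$, the group $D_k$ is graded by \emph{content}, that is, by the multiset of the $k+2$ letters involved. If $d$ is homogeneous and the letter $x$ occurs $j$ times in its content, then
\begin{equation}\label{root}
\langle x,d(x^\vee)\rangle=j\,d,
\end{equation}
as one checks on trees. We also note the following fact.
\begin{equation}\label{allbutone}
\text{If $d\in D_k$, with $k\geq1$, kills all letters but one, then $d=0$.}
\end{equation}
Indeed, if $x$ is the remaining letter, the symplectic condition gives $[x^\vee,d(x)]=0$.

Levine \cite{Le} showed that the quotient of $D_{2r}$ by the span of the trees is $\calL_{r+1}\otimes\Z/2$. The quotient map is
\begin{equation}\label{levine}
\varpi:D_{2r}\longrightarrow \calL_{r+1}\otimes\Z/2,\qquad \varpi\big(\tfrac12\langle u,u\rangle\big)=u\otimes1.
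\end{equation}

For a word $w=w_1\cdots w_j$, we write $\bar w$ for the reversed word, $|w|$ for the associated cyclic word, and $\ad_w:=\ad w_1\circ\cdots\circ\ad w_j$. Let $C_j$ be the free abelian group on cyclic words of length $j$. The Satoh trace $\Tr:H_g^*\otimes\calL_{k+1}\to C_k$ contracts $H_g^*$ with the first tensor factor. For $k\geq2$ it vanishes on $\fm_k$ \cite{ES}, hence on $\fs_k$.

\subsection{Infinitely many handles}

Let $H$ be the symplectic lattice with two infinite families of handles: the \emph{ordinary} handles $(a_i,b_i)_{i\geq1}$, of which the first $g$ span $H_g$, and countably many \emph{auxiliary} handles $(z,z^\vee)$. Its symplectic automorphisms are required to fix all but finitely many letters. Any $g$ handles span a copy of $H_g$. The groups of the introduction are $\Sp$-invariant and increase with $g$, so taking unions over all finite sets of handles gives $\Sp(H)$-modules
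\[
\fm_k\subset\fj_k\subset\fs_k\subset D_k.
\]
We set $\fm_0:=D_0$, so that $\fm=\bigoplus_{k\geq0}\fm_k$ is a Lie ring.

\begin{lemma}\label{noether}
Fix $k$, and let $\fn$ be $\fm$ or $\fj$.
\begin{enumerate}
\item For $g$ large, $\fn_k\cap D_k(H_g)=\fn_k(g)$.
\item For a finite set $Z$ of handles, let $I(Z)\subset\fs_k/\fn_k$ be the subgroup fixed by the symplectic group of the other handles. Then $I(Z)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
An FI-module is a functor from finite sets and injections to abelian groups. Submodules of finitely generated FI-modules are finitely generated \cite[Theorem A]{CEFN}. Write $H_S$ for the span of a set $S$ of handles. The FI-module $S\mapsto H_{Z\sqcup S}^{\otimes(k+2)}$ is finitely generated, hence so are all its submodules.

For (1), take $Z=\emptyset$ and the submodule $S\mapsto\fn_k\cap D_k(H_S)$. Its finitely many generators lie in $\fn_k(g_0)$ for some $g_0$, and the equality follows for $g\geq g_0$.

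For (2), take the submodule of those elements of $\fs_k\cap D_k(H_{Z\sqcup S})$ whose class is in $I(Z)$. Permuting handles outside $Z$ does not change these classes. So $I(Z)$ is a finitely generated torsion group.
\end{proof}

The first letters $z$ of the auxiliary handles are called \emph{neutral}. An element of $D$ or of $\calL=\calL(H)$ is \emph{admissible} if it involves only ordinary and neutral letters. For a multiset $\lambda$ of neutral letters, let $D(\lambda;n)$ be the span of the admissible elements whose content consists of $\lambda$ and of $n$ ordinary letters. We define $\calL(\lambda;n)$ similarly, and we put
\[
\fm(\lambda;n):=\fm\cap D(\lambda;n),\quad \fs(\lambda;n):=\fs\cap D(\lambda;n),\quad Q(\lambda;n):=D(\lambda;n)/\fm(\lambda;n).
\]
These groups are zero for $n<0$. The torsion subgroup of $Q(\lambda;n)$ is $\fs(\lambda;n)/\fm(\lambda;n)$.

The Lie rings $\fm$ and $\fs$ are not graded by content, but they are graded by \emph{weight}, where the two letters of the $i$-th handle have weights $\epsilon_i$ and $-\epsilon_i$. The weight of an admissible element determines its neutral letters. Hence an admissible element of $\fm$, or of $\fs$, is a sum of elements of the groups $\fm(\lambda;n)$, or $\fs(\lambda;n)$.

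\section{A filtration of the free Lie ring}\label{sec3}

\subsection{Rooted elements of $\fm$}

\begin{definition}
Let $M\subset\calL$ be the group of elements $m$ such that $\langle z,m\rangle\in\fm$ for one, hence any, letter $z$ fresh for $m$.
\end{definition}

It contains $H$ and is invariant under $\Sp(H)$.

\begin{lemma}\label{Mlemma}
Let $m,m'\in M$.
\begin{enumerate}
\item If $d\in\fm$, then $d(m)\in M$.
\item If the letter $x$ is fresh for $m$, then $[x,m]\in M$.
\item If the handle $(a,b)$ is fresh for $m$ and $m'$, then $m'':=\langle b,m\rangle(m')$ lies in $M$, is linear in $b$, does not involve $a$, and satisfies $[m,m']\equiv[a,m'']$ modulo $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take fresh letters $z,z'$ in two further handles. By \eqref{bracket} we have
\[
[d,\langle z,m\rangle]=\langle z,d(m)\rangle,\qquad
\big[\langle z'^\vee,[z,x]\rangle,\langle z',m\rangle\big]=-\langle z,[x,m]\rangle,
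\]
which proves (1) and (2). For (3), apply $\langle b,m\rangle\in\fm$ to $[a,m']\in M$. The result is $-[m,m']+[a,m'']$, and it lies in $M$ by (1), as does $m''$.
\end{proof}

Adjoin to $H$ one more handle $(q,q^\vee)$. Let $\ell\mapsto\partial_\ell$ be the Lie homomorphism from $\calL(H)$ to the derivations of $\calL(H\oplus\Z q)$ defined by
\[
\partial_h(v)=\omega(h,v)\,q,\qquad \partial_h(q)=[q,h]\qquad (h,v\in H).
\]
This is the graded form of point-pushing, familiar from the Lie algebras of surface braid groups \cite{Be}.

\begin{lemma}\label{partial}
For $m\in M$ and $v\in H$, we have $\partial_m(v)=\langle q,m\rangle(v)$ and $\partial_m(q)=[q,m]$.
\end{lemma}

\begin{proof}
This holds for $m\in H$ by definition. It holds for $m\in\calL_2$ because
\[
\partial_{[h,h']}(v)=\omega(h',v)[q,h]-\omega(h,v)[q,h'],\qquad
\partial_{[h,h']}(q)=[[q,h],h']-[[q,h'],h].
\]
Extend each $d\in D$ by $d(q)=0$. Since $\partial_h$ and $\langle q,h\rangle$ agree on $\calL(H)$, formula \eqref{bracket} gives
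\begin{equation}\label{commut}
[d,\partial_h](v)=\langle q,d(h)\rangle(v),\qquad [d,\partial_h](q)=[q,d(h)].
\end{equation}
So $[d,\partial_h]=\partial_{d(h)}$ when $d$ has degree $0$ or $1$, and then $[d,\partial_\ell]=\partial_{d(\ell)}$ for all $\ell\in\calL$. The derivations $d$ with this property form a Lie ring, which therefore contains $\fm$. Any $m\in M$ equals $d(h)$ for $d=\langle z,m\rangle\in\fm$ and $h=z^\vee$. The lemma now follows from \eqref{commut}.
\end{proof}

\subsection{The filtration and its quotients}

\begin{definition}
For $c\geq0$, let $F_c\subset\calL$ be spanned by the elements $\ad m_j\cdots\ad m_1(m_0)$, where $j\leq c$ and the $m_i\in M$ are admissible. Put $F_c(\lambda;n):=F_c\cap\calL(\lambda;n)$.
\end{definition}

Every admissible element lies in some $F_c$. We shall use repeatedly that, in a bracket with $c+1$ factors, we may exchange $\ad x$ and $\ad m$ modulo $F_{c-1}$ when the letter $x$ is fresh for $m$. This follows from Lemma \ref{Mlemma}(2).

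Let $X$ be a finite \emph{set} of neutral letters, let $c\geq1$, and let $X_c:=X\sqcup\{z_0,\dots,z_c\}$ be obtained by adding $c+1$ neutral letters. For $T\in\fm(X_c;n-2c)$, choose $c$ ordinary handles fresh for $T$, which we denote by $(a_1,b_1),\dots,(a_c,b_c)$, and set
\[
\Lambda(T):=\ad a_1\cdots\ad a_c\big(T(z_0^\vee)|_{z_1=b_1,\dots,z_c=b_c}\big).
\]
By \eqref{root}, $T(z_0^\vee)\in M$. The substitution is induced by a symplectic automorphism, so $\Lambda(T)\in F_c(X;n)$.

\begin{proposition}\label{layers}
This construction defines an $\fS_X$-equivariant surjection from the coinvariants under permutations of $z_0,\dots,z_c$:
\[
\Lambda:\fm(X_c;n-2c)_{\fS_{c+1}}\longrightarrow F_c(X;n)/F_{c-1}(X;n).
\]
If $|X|+n\geq3$, its kernel is a torsion group.
\end{proposition}

\begin{proof}
\emph{Independence of the handles.} Let $m(b)\in M$ be linear in $b$ and not involve $a$, and let $(a',b')$ be another handle, fresh for $m(b)$. Applying $\langle a,b'\rangle\in\fm_0$ to $[a',m(b)]\in M$ gives
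\[
[a',m(b')]-[a,m(b)]\in M.
\]
Any $\ad a_i$ can be moved to the innermost position modulo $F_{c-1}$, so we can replace the handles one at a time. Thus the class of $\Lambda(T)$ does not depend on them. It is additive in $T$, equivariant for $\fS_X$, and invariant under permutations of $z_1,\dots,z_c$.

\emph{Exchanging $z_0$ and $z_1$.} Substitute $b_i$ for $z_i$ in $T$ for all $i\geq2$, and keep the name $T$. Take two more fresh ordinary handles, and apply $T|_{z_0=b',\,z_1=b}\in\fm$ to $[a,a']\in M$. We get
\[
\big[a',T(z_1^\vee)|_{z_0=b'}\big]-\big[a,T(z_0^\vee)|_{z_1=b}\big]\in M.
\]
Applying $\ad a_2\cdots\ad a_c$ shows that the class of $\Lambda(T)$ is invariant under $(z_0\,z_1)$. So $\Lambda$ is well defined on the coinvariants.

\emph{Surjectivity.} Consider $\ad m_c\cdots\ad m_1(m_0)\in\calL(X;n)$. By Lemma \ref{Mlemma}(3), we can replace $[m_1,m_0]$ by $[a_1,m_0']$ modulo $F_{c-1}$, where $(a_1,b_1)$ is a fresh ordinary handle. Move $\ad a_1$ to the outermost position, and repeat with $[m_2,m_0']$ and a new handle. After $c$ steps we reach $\ad a_1\cdots\ad a_c(m)$, where $m\in M$ is admissible, is linear in each $b_i$, and involves no $a_i$. This is $\Lambda(T)$ for $T=\langle z_0,m|_{b_i=z_i}\rangle$.

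\emph{The kernel.} By Lemma \ref{partial}, for $m\in M$ the derivation $\partial_m$ is the sum of $\langle q,m\rangle$, which raises the degree in $q$ by one, and of a derivation preserving this degree. So for $\ell\in F_{c-1}$, the derivation $\partial_\ell$ raises the degree in $q$ by at most $c$. For $\Lambda(T)=\ad a_1\cdots\ad a_c(m)$, the component of $\partial_{\Lambda(T)}$ raising it by $c+1$ is the restriction to $\calL(H\oplus\Z q)$ of
\[
\big[\langle q,a_1\rangle,\big[\dots,[\langle q,a_c\rangle,\langle q,m\rangle]\dots\big]\big]=T|_{z_0=\dots=z_c=q}.
\]
Suppose that $\Lambda(T)\in F_{c-1}$. Then this restriction vanishes. The degree of $T$ is $|X|+n-c-1$, which is positive because $|X|+n\geq3$ and $n\geq2c$. By \eqref{allbutone}, $T|_{z_0=\dots=z_c=q}=0$. Polarizing in $q$ gives $\sum_{\sigma\in\fS_{c+1}}\sigma T=0$, so $(c+1)!$ kills the class of $T$ in the coinvariants.
\end{proof}

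If $X$ is a set and $z\in X$, then \eqref{root} shows that $m\mapsto\langle z,m\rangle$ identifies $\calL(X\setminus z;n)$ with $D(X;n)$. It induces an isomorphism
\begin{equation}\label{Qroot}
Q(X;n)\cong\calL(X\setminus z;n)/F_0(X\setminus z;n).
\end{equation}
Proposition \ref{layers} therefore describes a finite filtration of $Q(X;n)$, with one quotient for each $c$ such that $1\leq c\leq n/2$. In particular, $Q(X;0)=0$.

\section{Trees with many distinct labels}\label{sec4}

In this section we fix a prime $p$, and \emph{all groups are tensored with $\Z_{(p)}$}. Coinvariants can create torsion, but they do not when the module is projective. We therefore prove projectivity by induction.

\begin{proposition}\label{projective}
Let $X$ be a finite set of neutral letters, and let $G\subset\fS_X$ be a $p$-group with $\nu\geq1$ fixed points in $X$. Assume that
\begin{equation}\label{range}
n<2(p-1)\max(1,\nu-1).
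\end{equation}
Then $Q(X;n)$ is a projective $\Z_{(p)}[G]$-module. If $\nu\geq2$, so is $\fm(X;n)$.
\end{proposition}

\begin{proof}
If $G$ fixes two letters $z$ and $y$, then the elements $\langle z,\ad_w(y)\rangle$ form a basis of $D(X;n)$. Here $w$ runs over the words made of $n$ ordinary letters and one copy of each other letter of $X$. The group $G$ permutes this basis freely. So the second assertion follows from the first.

We prove the first by induction on $n$. We may assume that $|X|+n\geq4$, since otherwise $Q(X;n)=0$. Choose $z\in X$ fixed by $G$, and put $X':=X\setminus z$. By \eqref{Qroot}, it suffices to prove that $F_c(X';n)/F_{c-1}(X';n)$ is projective for $1\leq c\leq n/2$.

Let $P$ be a Sylow $p$-subgroup of $\fS_{c+1}$, and let $\nu'$ be the number of fixed points of $G\times P$ in $X'_c$. We claim that
\[
\nu'\geq2\quad\text{and}\quad n-2c<2(p-1)(\nu'-1).
\]
If $c\leq p-2$, then $P$ is trivial and $\nu'=\nu+c$, so this follows from \eqref{range}. If $c\geq p-1$, then $n\geq2(p-1)$, and \eqref{range} forces $\nu\geq3$. In that case $\nu'\geq\nu-1\geq2$ and $n-2c<2(p-1)(\nu-2)$, which proves the claim.

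By induction, $\fm(X'_c;n-2c)$ is projective over $G\times P$. This subgroup has index prime to $p$ in $G\times\fS_{c+1}$, so the module is projective over the latter group. Its $\fS_{c+1}$-coinvariants are then projective over $G$, and in particular torsion-free. By Proposition \ref{layers}, $\Lambda$ is an isomorphism, which concludes.
\end{proof}

\begin{theorem}\label{saturated}
Let $\lambda$ be a multiset of neutral letters, with multiplicities $\lambda_1,\dots,\lambda_s\geq1$. Let $\nu$ be the sum of their residues modulo $p$, taken in $\{0,\dots,p-1\}$. If $\nu\geq1$ and \eqref{range} holds, then $Q(\lambda;n)$ has no $p$-torsion.
\end{theorem}

\begin{proof}
Let $X$ be a set of new neutral letters containing $\lambda_i$ copies of the $i$-th letter of $\lambda$, and let $\fS_\lambda=\prod\fS_{\lambda_i}$. Specialization and polarization give maps
\[
\mathrm{sp}:D(X;n)\to D(\lambda;n),\qquad \mathrm{pol}:D(\lambda;n)\to D(X;n),
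\]
with $\mathrm{pol}\circ\mathrm{sp}=\sum_{\sigma\in\fS_\lambda}\sigma$. For distinct neutral letters $x$ and $z$, the bracket with $-\langle x,z^\vee\rangle\in\fm_0$ acts on admissible elements by replacing one occurrence of $z$ by $x$, in all possible ways. Both maps are composites of such operators, so they preserve $\fm$.

It follows that $\mathrm{sp}:Q(X;n)_{\fS_\lambda}\to Q(\lambda;n)$ has torsion kernel. It is onto: its image contains all trees, and some $\lambda_i$ is prime to $p$, so that trees span $D(\lambda;n)$ by \eqref{root}. A Sylow $p$-subgroup of $\fS_\lambda$ has $\nu$ fixed points in $X$. By Proposition \ref{projective}, $Q(X;n)$ is projective over $\fS_\lambda$. Its coinvariants are thus torsion-free, and $\mathrm{sp}$ is an isomorphism.
\end{proof}

\begin{corollary}\label{support}
Suppose that $\lambda$ has $s$ distinct letters, that $|\lambda|+n=k+2$, and that $Q(\lambda;n)$ has $p$-torsion. Then $ps\leq k+2$. If $p=2$ and $2s=k+2$, then either $\lambda$ has type $(2,\dots,2)$ and $n=0$, or $\lambda$ has type $(1,1,2,\dots,2)$ and $n=2$.
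\end{corollary}

\begin{proof}
At most $\nu$ of the multiplicities are smaller than $p$, so $|\lambda|\geq ps-(p-1)\nu$. Hence
\[
k+2-ps\geq n-(p-1)\nu.
\]
If $\nu=0$, the right-hand side is $n\geq0$. If $\nu\geq1$, Theorem \ref{saturated} gives $n\geq2(p-1)\max(1,\nu-1)\geq(p-1)\nu$, and the last inequality is strict unless $\nu=2$. Both assertions follow.
\end{proof}

\section{Bounding the torsion, and the proof of Theorem B}\label{sec5}

We return to integer coefficients. Fix $k\geq2$, and let $\fn$ be $\fm$ or $\fj$. To apply Corollary \ref{support} to an arbitrary derivation, we introduce neutral letters by taking finite differences.

For an ordinary letter $x$ and a neutral letter $z$, let $\sigma_{x,z}\in\Sp(H)$ send $x$ to $x+z$ and $z^\vee$ to $z^\vee-x^\vee$, and fix the other letters. Put $\Delta_{x,z}:=\sigma_{x,z}-1$. On admissible elements, $\sigma_{x,z}$ is the substitution $x\mapsto x+z$, so these operators commute there.

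\begin{lemma}\label{invariant}
Let $Z$ be a finite set of auxiliary handles, and let $z$ be a neutral letter outside $Z$. Let $d\in\fs_k$ involve only $H_g$ and $Z$. If $\Delta_{x,z}d\in\fn_k$ for every letter $x$ of $H_g$, then the class of $d$ lies in $I(Z)$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the handles outside $H_g$ and $Z$. The group $S$ generated by $\Sp(U)$ and the $\sigma_{x,z}$ fixes the class of $d$. We show that $S=\Sp(H_g\oplus U)$.

For $h\in H_g$, the maps $\sigma_{x,z}^{\pm1}$ send $z^\vee+h$ to $z^\vee+h\mp x^\vee$ plus a multiple of $z$, which can be removed using $\Sp(U)$. So the $S$-orbit of $z^\vee$ contains $u+h$ for all primitive $u\in U$ and all $h\in H_g$. If the coefficient of some letter $x$ in $h$ is $1$, it also contains $\sigma_{x,z}(h-z)=h$. Hence $S$ contains the transvections along all letters of $H_g\oplus U$ and along all differences of two letters. These generate the symplectic group.
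\end{proof}

Let $A_g$ be the image of $\fs_k(g)$ in $\fs_k/\fn_k$. By Lemma \ref{noether}(1), $A_g=\fs_k(g)/\fn_k(g)$ for $g$ large. Fix distinct neutral letters $z_1,z_2,\dots$. For a sequence $\mathbf x=(x_1,\dots,x_j)$ of letters of $H_g$, put
\[
\Delta_{\mathbf x}:=\Delta_{x_1,z_1}\cdots\Delta_{x_j,z_j}:A_g\longrightarrow\fs_k/\fn_k.
\]
Let $K_j\subset A_g$ be the common kernel of these maps, so that $0=K_0\subset K_1\subset\cdots$. Reordering $\mathbf x$ amounts to permuting the $z_i$. So we need only one sequence for each multiset, that is, $N_j:=\binom{2g+j-1}{j}$ sequences.

Let $E_j\subset\fs_k/\fn_k$ be the image of the sum of the groups $\fs(\lambda;n)$ of degree $k$ such that $\lambda$ has support exactly $\{z_1,\dots,z_j\}$. Each $\Delta_{\mathbf x}$ takes values in $E_j$. Let $I_j$ be the group $I(Z)$ for the handles of $z_1,\dots,z_j$. By Lemma \ref{invariant}, $\Delta_{\mathbf x}$ maps $K_{j+1}$ to $I_j$. We obtain injections
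\begin{equation}\label{injections}
A_g/K_j\hookrightarrow E_j^{\,N_j},\qquad K_{j+1}/K_j\hookrightarrow I_j^{\,N_j}.
\end{equation}
The groups $I_j$ are finite by Lemma \ref{noether}(2), and they do not depend on $g$. Therefore
\begin{equation}\label{Kbound}
\log|K_{j+1}|=O(g^j).
\end{equation}

\begin{proof}[Proof of Theorem B]
Take $\fn=\fm$ and $s=\lfloor(k+2)/p\rfloor$. By Corollary \ref{support}, every element of $E_{s+1}$ has order prime to $p$. By \eqref{injections}, the $p$-primary part of $A_g$ lies in $K_{s+1}$, and \eqref{Kbound} gives the bound. Finally $E_{k+3}=0$, so $A_g=K_{k+3}$. Thus only the primes dividing $|I_0|\cdots|I_{k+2}|$ can occur.
\end{proof}

\section{The torsion in even degrees}\label{sec6}

Let $k=2r$, with $r\geq2$. We now study $E_{r+1}$. By Corollary \ref{support}, only the types $(1,1,2,\dots,2)$ with $n=2$ and $(2,\dots,2)$ with $n=0$ contribute to it.

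\subsection{Symmetric wheels}

For a word $w$ in pairwise orthogonal letters and a fresh ordinary handle $(a,b)$, put $W(w):=\langle a,\ad_w(b)\rangle$. If $w$ has length $j$, the definition of the trace gives
\begin{equation}\label{tracewheel}
\Tr W(w)=(-1)^j|\bar w|-|w|.
\end{equation}
Given $r+1$ letters from distinct handles, a \emph{symmetric wheel} on them is a tree $W(xvy\bar v)$, where the word $xvy$ uses each of these letters once.

\begin{lemma}\label{wheels}
Let $\lambda$ have type $(1,1,2,\dots,2)$, with $r+1$ distinct letters, and let $x,y$ be its two letters of multiplicity one. Then $\fs(\lambda;2)/\fm(\lambda;2)$ is generated by the classes of the $(r-1)!$ symmetric wheels $W(xvy\bar v)$. These classes are killed by $2$ and do not depend on $(a,b)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{layers} with $n=2$, $c=1$ and $|X|=2r-1$. The source of $\Lambda$ is generated by the trees $\langle z_0,\ad_w(z_1)\rangle$, whose images are the classes of the elements $[a,\ad_w(b)]$. Since $w$ has odd length, exchanging $z_0$ and $z_1$ turns such a tree into $-\langle z_0,\ad_{\bar w}(z_1)\rangle$.

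We have $\langle x,[a,\ad_w(b)]\rangle=-W(xw)$. Using \eqref{Qroot} and specializing the letters of $X$, we find that $Q(\lambda;2)$ is generated by the classes of the trees $W(xw)$. These classes do not depend on $(a,b)$, and
\[
W(xw)+W(x\bar w)\in\fm.
\]
So $Q(\lambda;2)$ is generated by the $W(xw)$ with $w$ a palindrome, which are killed by $2$, together with one $W(xw)$ for each pair $\{w,\bar w\}$ with $w\neq\bar w$. As $x$ does not occur in $w$, the traces $|x\bar w|-|xw|$ of the latter trees are linearly independent. The trace vanishes on $\fs_k$, so the torsion is generated by the palindromes, which are the words $vy\bar v$.
\end{proof}

\subsection{Halves of symmetric trees}

Now let $\lambda$ have type $(2,\dots,2)$. The trees in $D(\lambda;0)$ lie in $\fm$, by specialization from the equality $Q(X;0)=0$. By \eqref{levine}, the group $Q(\lambda;0)$ is therefore $(\Z/2)^{r!}$, generated by the elements $\frac12\langle u,u\rangle$ with $u\in\calL_{r+1}$ multilinear.

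The next lemma shows that these generators become redundant modulo $\fj$. It uses the principle that a commutator whose leading term is a tree with two equal branches is detected by $\varpi$ one degree higher. This principle appears for homology cylinders in \cite{CST,NSS}, and for mapping classes of degree $4$ in \cite{FM}.

\begin{lemma}\label{halves}
Let $u$ be a multilinear Lie element in $r+1$ neutral letters. Then $\frac12\langle u,u\rangle$ is congruent modulo $\fj_{2r}$ to a sum of symmetric wheels on these letters.
\end{lemma}

We first recall what we need from \cite{Ma} (see also \cite[\S2.2]{FM}). Let $(\alpha_i,\beta_i)$ be a standard basis of $\pi$. There is a homomorphism $\theta$ from $\pi$ to the completion of $\calL(H_g)\otimes\Q$, with its Baker--Campbell--Hausdorff (BCH) product, such that
\[
\theta(\alpha_i)=a_i-\tfrac12[a_i,b_i]+\cdots,\qquad \theta(\beta_i)=b_i-\tfrac12[a_i,b_i]+\cdots.
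\]
There is also a homomorphism $\rho$ from $J_1$ to $\prod_{j\geq1}D_j(H_g)\otimes\Q$, with its BCH product, such that $\theta\circ f=e^{\rho(f)}\circ\theta$. A mapping class $f\in J_1$ lies in $J_j$ if and only if $\rho(f)$ vanishes in degrees less than $j$, and the degree $j$ term is then $\tau_j(f)$.

\begin{proof}[Proof of Lemma \ref{halves}]
We work in a large genus $g$. Put $y:=a_g$, let $v$ be a multilinear Lie monomial in $a_3,\dots,a_{r+2}$, and let $\mu$ be the weight of $v$. Consider
\[
d_1:=\langle b_1,v\rangle,\qquad d_2:=\langle b_2,v\rangle,\qquad d_3:=\langle y,[a_1,a_2]\rangle.
\]
These trees lie in $\fm$, since $Q(X;0)=0$. Choose $f_1,f_2\in J_{r-1}$ and $f_3\in J_1$ with these Johnson images. As $g$ is large, we can take $f_1$ and $f_2$ supported on $\Sigma_{g-1,1}$, so that they fix $\beta_g$. Write $\rho(f_i)=d_i+e_i+\cdots$, where $\deg e_i=\deg d_i+1$.

Since $[d_1,[d_2,d_3]]=\langle y,[v,v]\rangle=0$, the commutator $f:=[f_1,[f_2,f_3]]$ lies in $J_{2r}$. The BCH formula gives
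\[
\tau_{2r}(f)=[e_1,[d_2,d_3]]+[d_1,[e_2,d_3]]+[d_1,[d_2,e_3]]+B,
\]
where $B$ is a combination of brackets of length four involving each of $d_1,d_2,d_3$. We compute the component of weight $2\epsilon_g+2\mu$.

The terms of $B$ have weight $\epsilon_g+2\mu$ plus the weight of some $d_i$, so they do not contribute. For $i=1,2$, the derivation $\rho(f_i)$ kills $\theta(\beta_g)$ and $d_i$ kills $[a_g,b_g]$, so $e_i(b_g)=0$. By \eqref{root}, $e_i$ does not involve $y$. Hence the first two terms do not contribute either. In the third term, only the component of $e_3$ of weight $2\epsilon_g+\epsilon_1+\epsilon_2$ matters. It has the form $\kappa\langle[y,a_1],[y,a_2]\rangle$ with $\kappa\in\Q$. The component of $\tau_{2r}(f)$ that we want is therefore
\[
\kappa\,\langle[y,v],[y,v]\rangle.
\]

We claim that $\kappa\in\frac12+\Z$. Note that $-\kappa$ is the coefficient of $[y,[y,a_2]]$ in $e_3(b_1)$. The degree $3$ part of $\theta(f_3(\beta_1))-\theta(\beta_1)$ is
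\[
e_3(b_1)-\tfrac12d_3([a_1,b_1])+\tfrac12d_3^2(b_1)=e_3(b_1)-\tfrac12[a_1,[a_2,y]].
\]
On the other hand, $d_3(b_1)=[a_2,y]$, so $f_3(\beta_1)=\gamma\,[\alpha_2,\alpha_g]\,\beta_1$ for some $\gamma\in\Gamma_3\pi$. The element $\gamma$ contributes an integer to the coefficient of $[y,[y,a_2]]$. Up to terms involving some $b_i$, the commutator contributes $\frac12[a_2+y,[a_2,y]]$ in degree $3$, and there is no other contribution. This proves the claim.

Apply $\Delta_{\mathbf x}$ to $\tau_{2r}(f)$, with $\mathbf x=(y,a_3,\dots,a_{r+2})$. We get an element of $\fj_{2r}$ whose components lie in groups $\fs(\lambda;n)$ with support $\{z_1,\dots,z_{r+1}\}$. Its component of type $(2,\dots,2)$ is $\kappa\langle u,u\rangle$, where $u=[z_1,v(z_2,\dots,z_{r+1})]$. This is congruent to $\frac12\langle u,u\rangle$ modulo $\fm$. By Corollary \ref{support} and Lemma \ref{wheels}, the other components are sums of symmetric wheels modulo $\fm$. This proves the lemma for such $u$. These elements and their permutations span the multilinear part of $\calL_{r+1}$, and $\frac12\langle u,u\rangle$ is additive in $u$ modulo $\fm$.
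\end{proof}

\subsection{Computing the trace of a symmetric wheel}

We recall the following from \cite[Theorem B and Sections 3, 6, 7]{Fa}. For $g$ large, $\overline{\Tr}_{2r}$ is a homomorphism defined on the kernel of $\Tr$ in $D_{2r}(H_g)$, and it vanishes on $\im(\tau_{2r})$. We only need its reduction with values in
\[
B_{2r+1}:=C_{2r+1}/\big(|w|+|\bar w|\big).
\]
The cyclic words equal to their own reversal have order $2$ in this group, and they are linearly independent over $\Z/2$. For a tree $T$ labelled by letters and satisfying $\Tr(T)=0$, the closed formula of \cite[Section 7]{Fa} reads
\begin{equation}\label{faes}
\overline{\Tr}(T)=\sum_t\Big(\Tr\big(t^*\otimes[t,T_t]\big)+\tfrac12\Tr\big(t'^*\otimes[t+t',T_t]\big)\Big)-\tfrac12\sum_t\pm\Tr(T^t).
\end{equation}
The sums run over the leaves, $t'$ is the other letter of the handle of $t$, and stars denote the dual basis. If $T=\langle u,[t,v]\rangle$, then $T^t:=\langle u,[t,[t,v]]\rangle$ is obtained by doubling the leaf $t$. The signs will not matter.

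\begin{lemma}\label{value}
Modulo cyclic words involving $a$ or $b$, we have in $B_{2r+1}$
\[
\overline{\Tr}\big(W(xvy\bar v)\big)=|xxvy\bar v|+|yy\bar vxv|.
\]
\end{lemma}

\begin{proof}
Each cyclic word in the first sum of \eqref{faes} contains all the letters of $T$ but one, so it involves $a$ or $b$. The same holds for $\Tr(T^a)$ and $\Tr(T^b)$. For the other leaves we use \eqref{tracewheel}. The two occurrences of a letter of $v$ each contribute $\pm\frac12(|w|+|\bar w|)$, for the same word $w$, and their sum vanishes in $B_{2r+1}$. The leaves $x$ and $y$ contribute $\pm|xxvy\bar v|$ and $\pm|yy\bar vxv|$, because these cyclic words equal their reversals.
\end{proof}

\subsection{The proof of Theorem A}

\begin{proof}
Take $\fn=\fj$. By Lemmas \ref{wheels} and \ref{halves}, the group $E_{r+1}$ is generated by
\[
\binom{r+1}{2}(r-1)!=\frac{(r+1)!}{2}
\]
elements of order at most $2$. By \eqref{injections} and \eqref{Kbound},
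\[
\log_2|\Tors_{2r}(g)|\leq\frac{(r+1)!}{2}\binom{2g+r}{r+1}+O(g^r)=2^rg^{r+1}+O(g^r).
\]

For the lower bound, take $(a,b)=(a_g,b_g)$, and consider the words $xvy$ of length $r+1$ whose letters come from distinct handles of $H_{g-1}$. For $g$ large, the corresponding symmetric wheels lie in $\fs_{2r}(g)$, by Lemmas \ref{wheels} and \ref{noether}(1) and $\Sp$-invariance. The cyclic word $|xxvy\bar v|$ determines the word $xvy$, since $y$ is its only letter occurring once. The two terms in Lemma \ref{value} correspond in this way to $xvy$ and to its reversal. If we choose one word in each pair of mutually reversed words, the values of $\overline{\Tr}$ are thus linearly independent over $\Z/2$. Hence
\[
\log_2\big|\overline{\Tr}(\Tors_{2r}(g))\big|\geq2^r(g-1)(g-2)\cdots(g-r-1).
\]
Together with the upper bound, this proves (1) and (2).

For (3), take $\fn=\fm$. The group $E_{r+1}$ is now generated by $\frac{(r+1)!}2+r!$ elements of order at most $2$, so
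\[
\log_2\,[\fs_{2r}(g):\fm_{2r}(g)]\leq 2^rg^{r+1}+\frac{(2g)^{r+1}}{r+1}+O(g^r).
\]
Subtracting (1) gives the upper bound in (3). Conversely, $\varpi$ vanishes on $\fm_{2r}(g)$ and on the symmetric wheels. By Lemmas \ref{halves} and \ref{noether}(1), for $g$ large $\varpi(\fj_{2r}(g))$ contains all Lie monomials in $r+1$ letters from distinct handles of $H_g$. These span a space of dimension $2^{r+1}\binom{g}{r+1}r!$ over $\Z/2$, which gives the lower bound.
\end{proof}

\section{About the higher obstructions, and the proof of Theorem C}\label{sec7}

Theorem C does not use Sections \ref{sec3}, \ref{sec4} and \ref{sec6}. It rests on the fact that the conjugate of a point-pushing map by a mapping class is determined by the action of that class on $\pi$. This fact has long been used to study completions of mapping class groups, for instance in \cite{As}. We apply it to roots of mapping classes.

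Let $\Sigma'$ be the boundary connected sum of $\Sigma_{g,1}$ and an annulus. Its fundamental group is $\pi':=\pi*\langle z\rangle$. We view $\Sigma'$ as a subsurface of $\Sigma_{g+1,1}$, whose last handle is $(z,z^\vee)$. Pushing the hole of the annulus along loops defines, through the Birman exact sequence, a homomorphism $P:\pi\to\Aut(\pi')$ with the following standard properties.
\begin{itemize}
\item[(P1)] Each $P(\gamma)$ is induced by a mapping class of $\Sigma'$.
\item[(P2)] It sends $z$ to a conjugate of $z$, and it is the identity modulo the normal closure of $z$. On homology it acts by $v\mapsto v\pm\omega(\gamma,v)z$.
\item[(P3)] For a mapping class $f$ of $\Sigma_{g,1}$, we have $(f*1)P(\gamma)(f*1)^{-1}=P(f(\gamma))$.
\end{itemize}

\begin{lemma}\label{deep}
If $\gamma\in\Gamma_{2k+1}\pi$, then $P(\gamma)$ acts trivially on $\pi'/\Gamma_{k+2}\pi'$.
\end{lemma}

\begin{proof}
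Give degree $1$ to the generators of $\pi$ and degree $2$ to $z$. Let $V_j\subset\pi'$ be generated by the iterated commutators, in the generators and their inverses, of total degree at least $j$. Then $[V_i,V_j]\subset V_{i+j}$. By (P2), $P(\pi)$ preserves this filtration and acts trivially on its successive quotients. By the three subgroups lemma, $P(\Gamma_j\pi)$ acts trivially on $\pi'/V_{j+1}$. A commutator of length at most $k+1$ and of degree at least $2k+2$ involves only $z$, so it is trivial. Hence $V_{2k+2}\subset\Gamma_{k+2}\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
In a nilpotent group, the elements having a positive power in a given subgroup form a subgroup. So $R_k(g)$ is a group, and clearly $\fj_k(g)\subset R_k(g)\subset\fs_k(g)$. Let $d=\tau_k(\varphi)\in R_k(g)$, where $\varphi^l$ is induced by a mapping class.

Let $\mathcal U$ be the group of automorphisms of $\pi'/\Gamma_{k+2}\pi'$ whose action on homology fixes $z$ and is trivial modulo $z$. It contains $\varphi':=\varphi*1$. Both $\mathcal U$ and
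\[
G:=(\pi/\Gamma_{2k+1}\pi)\rtimes_\varphi\Z
\]
are finitely generated, torsion-free and nilpotent. By Lemma \ref{deep} and (P3), the map $P$ and the assignment $l\mapsto\varphi'^{\,l}$ define a homomorphism to $\mathcal U$ on the finite index subgroup $(\pi/\Gamma_{2k+1}\pi)\rtimes l\Z$ of $G$. It extends to a homomorphism from $G$ to the Malcev completion of $\mathcal U$. Roots are unique there, so the generator of $\Z$ is sent to $\varphi'$. Consequently, for all $\gamma\in\pi$,
\begin{equation}\label{pusheq}
\varphi'P(\gamma)\varphi'^{-1}P(\gamma)^{-1}=P(\delta)\quad\text{in }\mathcal U,
\end{equation}
where $\delta\in\pi$ is any lift of $\varphi(\gamma)\gamma^{-1}$.

Let $x$ be a letter of $H_g$, and choose $\gamma$ so that $P(\gamma)$ acts on $H_g\oplus\Z z$ as $\sigma_{x,z}$. By \eqref{pusheq}, $P(\delta)$ is trivial modulo $\Gamma_{k+1}\pi'$, and its leading term is the restriction of $d-\sigma_{x,z}d$ to $H_g\oplus\Z z$.

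By (P1), $P(\delta)$ extends to a mapping class $\psi$ of $\Sigma_{g+1,1}$. It fixes $H_g\oplus\Z z$, so it acts on homology by a power of the transvection along $z$. The Dehn twist around the hole acts trivially on $\pi'$, and after composing with a power of it we may assume that $\psi\in J_1$. Applying \eqref{allbutone} to $\tau_1(\psi),\dots,\tau_{k-1}(\psi)$ in turn shows that $\psi\in J_k$. Applying it once more gives
\[
\tau_k(\psi)=-\Delta_{x,z}d.
\]

So $\Delta_{x,z}d\in\fj_k$ for every letter $x$ of $H_g$. By Lemma \ref{invariant}, the class of $d$ in $\fs_k/\fj_k$ lies in $I(\emptyset)$. By Lemma \ref{noether}, this is a finite trivial module, into which $R_k(g)/\fj_k(g)$ injects for $g$ large. For the finitely many remaining genera, the index is finite.
\end{proof}

\begin{remark}
Theorem \ref{saturated} is explicit. The error terms in Theorems A and B, and the bound in Theorem C, are not, because they depend on the noetherianity used in Lemma \ref{noether}. We also make no claim that Theorem B is sharp when $k$ or $p$ is odd.
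\end{remark}

The proof of Theorem C reduces an exact description of the integral Johnson image to a question about trivial representations.

\begin{question}
Does $\fs_k/\fj_k$ contain a non-zero element fixed by $\Sp(H)$? If it does not, then $\im(\tau_k)=R_k(g)$ for $g$ large.
\end{question}

\begin{thebibliography}{CEFN}

\bibitem[As]{As} M. Asada, \emph{The faithfulness of the monodromy representations associated with certain families of algebraic curves}, J. Pure Appl. Algebra 159 (2001).

\bibitem[Be]{Be} R. Bezrukavnikov, \emph{Koszul DG-algebras arising from configuration spaces}, Geom. Funct. Anal. 4 (1994).

\bibitem[CEFN]{CEFN} T. Church, J. Ellenberg, B. Farb, R. Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. 18 (2014).

\bibitem[Co]{Co} J. Conant, \emph{The Johnson cokernel and the Enomoto--Satoh invariant}, Algebr. Geom. Topol. 15 (2015).

\bibitem[CST]{CST} J. Conant, R. Schneiderman, P. Teichner, \emph{Geometric filtrations of string links and homology cylinders}, Quantum Topol. 7 (2016).

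\bibitem[ES]{ES} N. Enomoto, T. Satoh, \emph{New series in the Johnson cokernels of the mapping class groups of surfaces}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Fa]{Fa} Q. Faes, \emph{Torsion in the cokernels of the Johnson homomorphisms}, Int. Math. Res. Not. 2025, no. 10, rnaf121. Section numbers refer to arXiv:2304.12662.

\bibitem[FM]{FM} Q. Faes, G. Massuyeau, \emph{On the non-triviality of the torsion subgroup of the abelianized Johnson kernel}, Ann. Inst. Fourier 76 (2026); arXiv:2209.12740.

\bibitem[FR]{FR} Q. Faes, R. Riba, \emph{Image of the third Johnson homomorphism}, arXiv:2608.21956.

\bibitem[Ha]{Ha} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Jo]{Jo} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980).

\bibitem[KRW]{KRW} A. Kupers, O. Randal-Williams, \emph{On the Torelli Lie algebra}, arXiv:2106.16010.

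\bibitem[Le]{Le} J. Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. 6 (2006).

\bibitem[Ma]{Ma} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012).

\bibitem[Mo]{Mo} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993).

\bibitem[NW]{NW} F. Naef, T. Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem[NSS]{NSS} Y. Nozaki, M. Sato, M. Suzuki, \emph{Abelian quotients of the $Y$-filtration on the homology cylinders via the LMO functor}, Geom. Topol. 26 (2022).

\bibitem[SW]{SW} P. \v{S}evera, T. Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. 160 (2011).

\bibitem[Yo]{Yo} Y. Yokomizo, \emph{An $\mathrm{Sp}(2g;\mathbb Z_2)$-module structure of the cokernel of the second Johnson homomorphism}, Topology Appl. 120 (2002).

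\end{thebibliography}

\end{document}
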